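# Short proofs of the Criado–Soria localization and dimension-free maximal theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Criado and Soria [CS]. Their localization principle follows from the Fubini and Chebyshev theorems applied to explicit level sets, with no selection of balls and no randomness. The proof also removes the factor involving $\log\log K$ from the localization theorem of Naor and Tao. Their dimension-free $L^p$ bound for radial measures follows from one pointwise inequality and the unweighted maximal theorem, with no theory of weights. The same method improves the known weak $(1,1)$ bound for these measures.

## 1. Results and previous work

Balls are open and have finite positive measure. We write $\langle h\rangle_B=\mu(B)^{-1}\int_Bh\,d\mu$. The weak type $(p,p)$ norm of an operator is denoted by $\|\cdot\|_{p,\infty}$.

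### 1.1. Localization

Let $\mu$ be a Borel measure on a separable metric space $(X,d)$, and let $n>1$ be real. The measure is *$n$-microdoubling with constant $K$* if
$$\mu\big(B(x,(1+1/n)r)\big)\le K\mu(B(x,r))\qquad(x\in X,\ r>0).$$
For $T\subset(0,\infty)$ and $k\in\mathbb Z$ put
$$M_Tf(x)=\sup_{r\in T}\langle|f|\rangle_{B(x,r)},\qquad M_k=M_{T\cap[n^k,n^{k+1}]},\qquad M_\emptyset=0 .$$

**Theorem A.** *Let $\mu$ be $n$-microdoubling with constant $K$, and let $1\le p<\infty$. For every locally integrable $f$ and every $\lambda>0$ there are pairwise disjoint Borel sets $A_k$ such that*
$$\mu\{M_Tf>\lambda\}\le 4K\Big(\frac2\lambda\Big)^p\|f\|_p^p+4\sum_{k\in\mathbb Z}\mu\{M_k(f1_{A_k})>\lambda/2\}.\tag{1}$$
*Consequently,*
$$\|M_T\|_{p,\infty}\le 8K^{1/p}+8\sup_k\|M_k\|_{p,\infty}.\tag{2}$$

**Previous work.** Naor and Tao [NT, Theorem 1.1] used random partitions and a modified Doob inequality to prove, for $K\ge5$, that
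$$\|M_T\|_{p,\infty}\lesssim K+\Big(1+\frac{\log\log K}{1+\log n}\Big)^{1/p}\sup_{r>0}\|M_{T\cap[r,nr]}\|_{p,\infty}.$$
Criado and Soria [CS, Theorem 2.1] proved the spatially localized form (1), with unspecified constants and with the smaller set $\{\lambda<M_Tf\le2\lambda\}$ on the left.

Theirs is the simplest earlier proof of localization that I know. It reduces to $p=1$, covers the level set by shrunken balls, passes to a finite family, makes that family disjoint, and runs a recursive selection in the style of Stein and Strömberg [SS]. The resulting $n\log n$ bound for strongly microdoubling spaces has two other proofs. One uses Lindenstrauss's random covering [L, NT] and the other uses greedy selection [A]. Those arguments do not establish localization.

**What is new.** Our proof needs none of these steps. It defines the sets $A_k$ by a formula and treats the whole level set and all $p$ at once. The coefficient of the supremum in (2) is absolute.

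Two details of the statement in [CS] need comment.

* The constants there are said to depend only on $K$, with $p$ fixed. Their reduction to $p=1$ replaces $\lambda$ by $2\lambda$, so their proof produces the same factor $2^p$ as (1). The appendix shows that some dependence on $p$ is unavoidable.
* They also allow $n=1$. That case is the classical maximal theorem for doubling measures, with all $A_k$ empty.

### 1.2. Radial measures

Now $n$ is the dimension. Let $w:[0,\infty)\to[0,\infty)$ be measurable, and let $d\mu_n=w(|x|)\,dx$ on $\mathbb R^n$. These measures are *uniformly weakly doubling* if there are $N$ and $K$ such that
$$\mu_n(B(x,r))\le K\mu_n(B(y,r))\quad\text{whenever } n\ge N\text{ and }B(x,r)\cap B(y,r)\ne\emptyset.\tag{3}$$
Let $M_{\mu_n}$ be the centered maximal operator of $\mu_n$ over all Euclidean balls. Let $M$ be that of Lebesgue measure on $\mathbb R^n$, and put $a_{n,p}=\|M\|_{p,\infty}\ge1$.

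**Theorem B.** *Assume (3) and let $1<p<\infty$. Then for all $n\ge N$,*
$$\|M_{\mu_n}f\|_{L^p(\mu_n)}\le C(K,p)\,\|f\|_{L^p(\mu_n)}.$$

**Previous work.** This is [CS, Theorem 3.2]; the case $p=\infty$ is trivial. The proof there, the only one I know, has two substantial ingredients. The first is an almost everywhere "differentiation through dimensions" theorem, proved by kernel estimates and one-sided maximal functions. The second is the dimension-free theorem of Duoandikoetxea and Vega for radial $A_p$ weights [DV]. Its proof in [CS2] uses factorization of weights, the reverse Hölder inequality, weighted spherical maximal estimates and interpolation with change of measure.

**What is new.** We remove both ingredients. The argument compares $M_{\mu_n}$ directly with the unweighted operator, and it also reaches $p=1$.

**Theorem C.** *Assume (3). Then $\|M_{\mu_n}\|_{1,\infty}\le9K^5a_{n,1}$ for all $n\ge N$.*

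The bound recorded in [CS, CS2] is $O(n\log n)$. Theorem C improves it to $O(n)$, since $a_{n,1}=O(n)$ by [SS]. The recent preprint [SpS] proves $a_{n,1}=O(\sqrt n\log(1+n))$, and Theorem C transfers that bound too.

### 1.3. Results used

Besides basic measure theory and Marcinkiewicz interpolation, the proofs use two classical facts.

* The maximal operator of a doubling measure is of weak type $(p,p)$ for $p\ge1$. We use this only to know that a level set has finite measure.
* Stein's theorem for Lebesgue measure [S2, SS] gives $\sup_na_{n,p}<\infty$ for $p>1$. This is also the unweighted case of the theorem of [DV] quoted in [CS].

The second fact follows from an estimate in one fixed dimension, by Stein's rotation argument, which we recall. Fix an integer $D\ge3$ with $p>D/(D-1)$. The spherical maximal operator is bounded on $L^p(\mathbb R^D)$ [S1]. By Fubini, the same bound holds on $L^p(\mathbb R^n)$ for the spherical maximal operator $S_P$ along any $D$-dimensional subspace $P$. The uniform measure on $\mathbb S^{n-1}$ is the average over $P$ of the uniform measures on $P\cap\mathbb S^{n-1}$. Hence $Mf\le\mathbb E_PS_P|f|$ for continuous compactly supported $f$, and Minkowski's inequality and density give the bound for $n\ge D$. The first fact covers $n<D$.

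## 2. Proof of Theorem A

We may assume $0\le f\in L^p(\mu)$. Put $E=\{M_Tf>\lambda\}$. Since $\mu$ is doubling, $\mu(E)<\infty$.

For $x\in E$ choose measurably a radius $r(x)\in T$ such that $B_x=B(x,r(x))$ satisfies $\langle f\rangle_{B_x}>\lambda$. (Averages are left-continuous in the radius. So it suffices to use a countable dense subset of $T$ together with the countably many points of $T$ isolated from the left. Enumerate these radii and take the first that works.) Put
$$B_x^*=B(x,(1+1/n)r(x)),\qquad E_k=\{x\in E:n^k\le r(x)<n^{k+1}\},$$
and define
$$g_k(y)=\int_{E_k}\frac{1_{B_z}(y)}{\mu(B_z)}\,d\mu(z),\qquad g^*(y)=\int_E\frac{1_{B_z^*}(y)}{\mu(B_z)}\,d\mu(z),$$
$$\Omega_k=\Big\{\sum_{j\ge k}g_j>2K\Big\},\qquad D_k=\Omega_k\setminus\Omega_{k+2}.$$
The sets $\Omega_k$ decrease as $k$ increases. The three sets $\Omega_{k+2}$, $X\setminus\Omega_k$ and $D_k$ partition $X$, so each $x\in E_k$ satisfies at least one of the following.

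**(a) $B_x$ meets $\Omega_{k+2}$.** Take $y\in B_x\cap\Omega_{k+2}$. If $z\in E_j$ with $j\ge k+2$ and $y\in B_z$, then
$$d(x,z)<r(x)+r(z)\le(1+1/n)r(z),$$
so $x\in B_z^*$. Therefore $g^*(x)\ge\sum_{j\ge k+2}g_j(y)>2K$. By Fubini and microdoubling, $\int g^*d\mu\le K\mu(E)$. So the points of type (a), for all $k$ together, lie in a set of measure at most $\mu(E)/2$.

**(b) $\langle f1_{X\setminus\Omega_k}\rangle_{B_x}>\lambda/2$.** For every $y$ we have
$$\sum_{k:\,y\notin\Omega_k}g_k(y)\le2K,$$
because a finite subsum with least index $k$ is at most $\sum_{j\ge k}g_j(y)\le2K$. By Chebyshev, Jensen and Fubini, the points of type (b) have total measure at most
$$\Big(\frac2\lambda\Big)^p\sum_k\int_{E_k}\langle f^p1_{X\setminus\Omega_k}\rangle_{B_x}\,d\mu(x)
=\Big(\frac2\lambda\Big)^p\int f^p\sum_kg_k1_{X\setminus\Omega_k}\,d\mu
\le2K\Big(\frac2\lambda\Big)^p\|f\|_p^p .$$

**(c) $\langle f1_{D_k}\rangle_{B_x}>\lambda/2$.** Then $M_k(f1_{D_k})(x)>\lambda/2$.

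Adding the three contributions gives
$$\mu(E)\le\frac{\mu(E)}2+2K\Big(\frac2\lambda\Big)^p\|f\|_p^p+\sum_k\mu\{M_k(f1_{D_k})>\lambda/2\}.$$
The sets $D_k$ with $k$ of a given parity are disjoint. Choose a parity that carries at least half of the last sum. Put $A_k=D_k$ for $k$ of that parity and $A_k=\emptyset$ otherwise. Absorbing $\mu(E)/2$ proves (1).

Since $\sum_k\|f1_{A_k}\|_p^p\le\|f\|_p^p$, inequality (1) gives
$$\|M_T\|_{p,\infty}^p\le2^{p+2}\big(K+\sup_k\|M_k\|_{p,\infty}^p\big),$$
and (2) follows. ∎

The proof also works for closed balls, the convention of [NT], using right-continuity in the radius.

*Credit.* The functions $g_k$ and $g^*$ and the triangle inequality in (a) are continuous versions of devices in [SS] and [CS]. There the functions are built recursively from the balls already selected. Here they are built from all the balls at once, and the threshold $2K$ makes the exceptional set small enough to absorb. Linearizing a maximal function and discarding half of a set are standard devices in weak type estimates.

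## 3. Proof of Theorem B

### Step 1. The density is nearly constant on dyadic annuli

**Lemma.** *Assume (3). After a change on a null set, $w$ is positive and finite on $(0,\infty)$, and*
$$w(a)\le Kw(b)\qquad\text{whenever }1/2\le a/b\le2.\tag{4}$$

This is the main implication of [CS, Theorem 3.3], and the idea of letting $n\to\infty$ is theirs. We smooth $w$ first and use balls that avoid the origin. Then only bounded continuous functions occur in the limit.

*Proof.* Since $w$ is locally integrable on $(0,\infty)$, the function
$$w_\delta(t)=\frac1\delta\int_1^{1+\delta}w(st)\,ds$$
is continuous there. Condition (3) is preserved by dilating and by averaging densities, so $w_\delta$ satisfies it with the same $K$.

Given $a,b$ as in (4), put
$$r=\tfrac23\min(a,b),\qquad s_a=\sqrt{a^2-r^2},\qquad s_b=\sqrt{b^2-r^2}.$$
Then $s_a,s_b\in(r,3r)$. So the balls $B(s_ae_1,r)$ and $B(s_be_1,r)$ intersect, and on them $|y|$ stays in a compact subinterval of $(0,\infty)$ independent of $n$.

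Let $U$ be uniform in the unit ball of $\mathbb R^n$. Then $\mathbb E\,U_1^2=1/(n+2)$ and $\mathbb E(1-|U|^2)=2/(n+2)$. Hence, as $n\to\infty$,
$$|s_ae_1+rU|^2=s_a^2+2s_arU_1+r^2|U|^2\longrightarrow a^2\quad\text{in probability},$$
and likewise for $b$. The Lebesgue averages of $w_\delta(|y|)$ over the two balls therefore tend to $w_\delta(a)$ and $w_\delta(b)$. By (3), $w_\delta(a)\le Kw_\delta(b)$.

Replace $w$ by $\limsup_{j\to\infty}w_{1/j}$, which equals $w$ almost everywhere and satisfies (4). This function is positive and finite at some point, hence at every point by (4). ∎

Fix $n\ge N$. Write $\mu=\mu_n$, $w(x)=w(|x|)$, $V(t)=\mu(B(0,t))$ and $\|f\|_p=\|f\|_{L^p(\mu)}$. For $B=B(x,r)$ we have
$$\mu(B)\ge V(r)/K\qquad\text{if }r>|x|/2,\tag{5}$$
$$\mu(B)\ge w(x)|B|/(2K)\qquad\text{if }r\le|x|.\tag{6}$$
In (5), the ball $B$ meets $B(0,r)$, so (3) applies. In (6), the half of $B$ where $(y-x)\cdot x\ge0$ lies in $\{|x|\le|y|\le2|x|\}$, so (4) applies.

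### Step 2. A local operator

For an integer $m\ge1$ put
$$R_j=\{2^j\le|x|<2^{j+1}\},\qquad R_j^*=\{2^{j-m}\le|y|<2^{j+2}\},\qquad L_mf=\sum_{j\in\mathbb Z}1_{R_j}M(f1_{R_j^*}).$$
By (4), $w\le Kw(2^j)$ on $R_j$, and $w(2^j)\le K^{m+1}w$ on $R_j^*$. Each point lies in at most $m+2$ of the sets $R_j^*$. So for $1\le p<\infty$,
$$\mu\{L_mf>\lambda\}\le\sum_jKw(2^j)\frac{a_{n,p}^p}{\lambda^p}\int_{R_j^*}|f|^p\,dy\le(m+2)K^{m+2}\frac{a_{n,p}^p}{\lambda^p}\|f\|_p^p.\tag{7}$$

### Step 3. A pointwise inequality

Let $1<p<\infty$ and $p'=p/(p-1)$. Choose $m=m(p)\ge1$ so that $\varepsilon=2^{-m}$ satisfies $\varepsilon^{1/p'}\le1-\varepsilon$. We claim that for $f\ge0$ and $x\ne0$,
$$M_\mu f(x)\le2K^{m+1}L_mf(x)+K^{m+2}\,V(|x|)^{-1/p}\|f\|_p.\tag{8}$$

Put $t=|x|$ and $B=B(x,r)$. If $r>t$, Hölder's inequality and (5) give
$$\langle f\rangle_B\le\mu(B)^{-1/p}\|f\|_p\le K^{1/p}V(t)^{-1/p}\|f\|_p.$$

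Suppose $r\le t$, and split $B$ into two parts. On $B\setminus B(0,\varepsilon t)$ we have $\varepsilon t\le|y|<2t$, so $w(y)\le K^mw(x)$. By (6), this part contributes at most $2K^{m+1}L_mf(x)$ to $\langle f\rangle_B$.

The part $B\cap B(0,\varepsilon t)$ is empty unless $r>(1-\varepsilon)t$, in which case (5) applies. The identity $V(\theta t)=\theta^n\int_{B(0,t)}w(\theta y)\,dy$ and (4) give
$$V(\varepsilon t)\le K^m\varepsilon^nV(t),\qquad V((1-\varepsilon)t)\ge K^{-1}(1-\varepsilon)^nV(t).$$
By Hölder's inequality, this part contributes at most
$$\frac{K\,V(\varepsilon t)^{1/p'}}{V((1-\varepsilon)t)}\|f\|_p\le K^{m+2}\Big(\frac{\varepsilon^{1/p'}}{1-\varepsilon}\Big)^nV(t)^{-1/p}\|f\|_p\le K^{m+2}V(t)^{-1/p}\|f\|_p.$$
This proves (8).

### Step 4. Conclusion

For $s>0$, the set $\{x:V(|x|)<s\}$ is an increasing union of balls of measure less than $s$, so its measure is at most $s$. Thus $V(|x|)^{-1/p}$ has weak $L^p(\mu)$ norm at most $1$. Now (7) and (8) give
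$$\|M_\mu\|_{p,\infty}\le C(K,p)\,a_{n,p}\qquad(1<p<\infty).$$
By Stein's theorem, the right side is bounded independently of $n$. Apply this with exponent $(1+p)/2$ and interpolate with the trivial $L^\infty$ bound. This proves Theorem B. ∎

## 4. Proof of Theorem C

Keep the notation of Section 3. Let $f\ge0$ with $0<\|f\|_1<\infty$, and let $\lambda>0$. We may assume $\mu(\mathbb R^n)>K\|f\|_1/\lambda$, since otherwise there is nothing to prove. Choose $\rho$ with $V(\rho)=K\|f\|_1/\lambda$.

Suppose that $|x|\ge\rho$ and that $B=B(x,r)$ satisfies $\langle f\rangle_B>\lambda$.

* If $r\le|x|/2$, then (4) and (6) give $\lambda<2K^2L_1f(x)$. By (7), these points have measure at most $6K^5a_{n,1}\|f\|_1/\lambda$.

* If $r>|x|/2$, then (5) gives $V(r)\le K\mu(B)<K\|f\|_1/\lambda=V(\rho)$. Hence $r<\rho\le|x|<2\rho$. By (4) and (6),
$$w(x)\le Kw(\rho)\qquad\text{and}\qquad M(fw)(x)>\frac{\lambda\,w(\rho)}{2K^2}.$$
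Since $\int fw\,dy=\|f\|_1$, these points have $\mu$-measure at most $2K^3a_{n,1}\|f\|_1/\lambda$.

Adding the measure of $B(0,\rho)$, we obtain
$$\mu\{M_\mu f>\lambda\}\le\big(K+6K^5a_{n,1}+2K^3a_{n,1}\big)\frac{\|f\|_1}\lambda\le9K^5a_{n,1}\frac{\|f\|_1}{\lambda}.\qquad∎$$

## Appendix. The constants in the localization theorem must depend on $p$

This example is not used above. It shows that no constants $C,c>0$ independent of $p$ can guarantee disjoint sets $A_k$ with
$$\mu\{1<M_Tf\le2\}\le C\Big(\|f\|_p^p+\sum_k\mu\{M_k(f1_{A_k})>c\}\Big),\tag{9}$$
even when $K=2$. It iterates a variant of the star example in [NT].

**The space.** Fix an integer $q>\max(10,20/c)$. Form a graph $G$ from $J$ disjoint complete bipartite graphs, each with $q^2$ *hubs* and $q^4$ *leaves*, and a set $S$ of $q^3$ further vertices joined to every hub. Put $\sigma=|S|/|G|$, which tends to $0$ as $J\to\infty$. For large $J$ we have $\sigma\le q^{-2}$, the proportion of leaves is at least $1-q^{-2}$, and the proportion of hubs is at least $1/(2q^2)$.

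Give $G$ a metric $\delta$ whose values on the unordered pairs of distinct vertices are all different, lie in $(1,2)$, and are below $3/2$ exactly on edges. Let $X=G^q$, with uniform probability measure $\mu$ and metric
$$d(x,y)=\max_{1\le k\le q}n^k\delta(x_k,y_k).$$
For $n$ large, each interval $[r,(1+1/n)r)$ contains at most one value of $d$. So enlarging $B(x,r)$ by the factor $1+1/n$ adds at most one set of the form $G^{k-1}\times\{(v,x_{k+1},\dots,x_q)\}$. When it does, the ball already contains the corresponding set with $v=x_k$. Thus $\mu$ is $n$-microdoubling with $K=2$.

Take $T=\{\frac32n^k:1\le k\le q\}$. For $1\le k\le q$, the operator $M_k$ averages over
$$G^{k-1}\times\Gamma(x_k)\times\{(x_{k+1},\dots,x_q)\},$$
where $\Gamma(v)$ consists of $v$ and its neighbours. The other $M_k$ vanish.

**The function.** Let $F$ be the set of points all of whose coordinates are leaves. Let $Z$ be the set of points with some coordinate in $S$. Put $f=(1-1/q)1_F+5\cdot1_Z$. Then $\mu(Z)\le q\sigma$. Off $Z$ we have $M_k1_Z\le q\sigma+1/q\le2/q$, and hence $M_Tf\le2$.

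**The left side of (9).** If $x_k$ is a hub and all other coordinates of $x$ are leaves, then
$$M_kf(x)\ge\frac{(1-1/q)^2q^4+5q^3}{q^4+q^3+1}>1.$$
These points, for all $k$ together, have measure at least $1/(4q)$.

**The right side of (9).** If $x\notin Z$ and $M_k(f1_{A_k})(x)>c$, then $M_k1_{F\cap A_k}(x)>c/2$. This forces $x_k$ to be a hub, because $M_k1_F(x)\le q^{-2}$ when $x_k$ is a leaf. Each leaf has $q^2$ neighbours and each hub has at least $q^4$, so
$$\int_{\{x_k\text{ is a hub}\}}M_k1_{F\cap A_k}\,d\mu\le q^{-2}\mu(A_k).$$
By Chebyshev's inequality and disjointness, (9) would imply
$$\frac1{4q}\le C\Big((1-1/q)^p+5^pq\sigma+q^2\sigma+\frac2{cq^2}\Big).$$
Letting $J\to\infty$ and then $p\to\infty$ gives $q\le8C/c$, which fails for large $q$.
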